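\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Branched quasisymmetries and ascending functions]{Branched quasisymmetries and ascending functions on hyperbolic fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two extension theorems of Lindquist and Pankka. A branched quasisymmetry on a compact bounded turning space extends to a vertical quasi-isometry of hyperbolic fillings, and a vertical quasi-isometry of finite multiplicity into the filling of a doubling space induces a power branched quasisymmetry of finite multiplicity. The proofs use neither the stability of geodesics nor the power distortion theorem for branched quasisymmetries. The latter follows as a corollary.
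\end{abstract}

\maketitle

\section{Introduction}

In this article, we give an elementary proof of the correspondence, due to Lindquist and Pankka \cite{LP}, between branched quasisymmetries of compact spaces and vertical quasi-isometries of their hyperbolic fillings. Its model is the correspondence between quasisymmetric homeomorphisms and quasi-isometries, for which we refer to Bonk and Schramm \cite{BS}, to Buyalo and Schroeder \cite{BuS}, and, for sharp exponents, to Huang, Wang, Wang, and Xu \cite{HWWX}.

We recall first the two classes of maps. A \emph{continuum} is a compact connected set with more than one point. Let $\eta$ be a homeomorphism of $[0,\infty)$. A continuous map $f\colon X\to Y$ is a \emph{branched $\eta$-quasisymmetry} if
\begin{equation}\label{BQS}\tag{BQS}
\diam fE'\le \eta\left(\frac{\diam E'}{\diam E}\right)\diam fE
\end{equation}
whenever $E,E'\subset X$ are continua with a common point. The notion comes from Guo and Williams \cite{GW}; as in \cite{LP}, the map need not be discrete or open. It is a \emph{power} branched quasisymmetry if we may take $\eta(\rho)=C\max\{\rho^q,\rho^{1/q}\}$ with $C>0$ and $q\in(0,1)$.

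A hyperbolic filling $\widehat X$ of $X$ is a graph of balls of $X$ with a root $\ast$; see Section \ref{sec:fillings}. A map $\sigma\colon\N_0\to\widehat X$ is a \emph{vertical $(\alpha,\beta)$-quasigeodesic} if $\sigma(0)=\ast$ and
\[
\frac1\alpha|m-n|-\beta\le|\sigma(m)-\sigma(n)|\le\alpha|m-n|+\beta
\]
for all $m,n\in\N_0$. For $(\alpha,\beta)=(1,0)$, it is a \emph{vertical geodesic}. A map $\varphi\colon\widehat X\to\widehat Y$ is a \emph{vertical $(\alpha,\beta)$-quasi-isometry} if it takes vertical geodesics to vertical $(\alpha,\beta)$-quasigeodesics. The boundary map $X\to Y$ induced by $\varphi$ is called its \emph{trace}.

\subsection{The extension theorems}

The first theorem passes from the spaces to the fillings. Here $X$ has \emph{$\lambda$-bounded turning} if any distinct $x,x'\in X$ lie in a continuum of diameter at most $\lambda d(x,x')$.

\begin{thm}[{\cite[Theorem 1.3]{LP}}]\label{thm:A}
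Let $X$ and $Y$ be compact metric spaces with an $s$-filling $\widehat X$ and a $t$-filling $\widehat Y$, and let $X$ have $\lambda$-bounded turning. Then every branched $\eta$-quasisymmetry $f\colon X\to Y$ is the trace of a vertical $(\alpha,\beta)$-quasi-isometry $\widehat X\to\widehat Y$, where $\alpha$ and $\beta$ depend only on $\eta$, $\lambda$, $s$, and $t$.
\end{thm}

The proof also covers the particular extension used in \cite{LP}; see Remark \ref{rmk:natural}. The second theorem goes in the opposite direction. We write $N(g)=\sup_y\#g^{-1}(y)$ for the multiplicity of a map $g$.

\begin{thm}[{\cite[Theorem 1.5]{LP}}]\label{thm:B}
Let $X$ and $Y$ be compact metric spaces with an $s$-filling $\widehat X$ and a $t$-filling $\widehat Y$, and let $Y$ be doubling. Then every vertical $(\alpha,\beta)$-quasi-isometry $\varphi\colon\widehat X\to\widehat Y$ with $N(\varphi)<\infty$ has a trace $f\colon X\to Y$, which is a power branched quasisymmetry of finite multiplicity. The distortion function of $f$ and the bound for $N(f)$ depend only on $\alpha$, $\beta$, $s$, $t$, $N(\varphi)$, and the doubling constant of $Y$.
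\end{thm}

As a by-product, we obtain the power distortion theorem.

\begin{cor}[{\cite[Theorem 1.6]{LP}}]\label{cor:power}
A branched $\eta$-quasisymmetry on a compact space of $\lambda$-bounded turning is a power branched quasisymmetry, with constants depending only on $\eta$ and $\lambda$.
\end{cor}

\subsection{The method and earlier work}

In \cite{LP}, Corollary \ref{cor:power} is proved first, by a case analysis, and Theorem \ref{thm:A} is derived from it. The proof of Theorem \ref{thm:B} there uses Gromov hyperbolicity, the stability of geodesics, a construction of many separating geodesics, and a second case analysis.

We work instead with one function on $\widehat X$, which records the logarithmic size of the image of a vertex. In both directions, it suffices to show that this function is \emph{ascending}: along a vertical geodesic it has bounded steps, and each value, after the first few, exceeds a recent one by at least $1$. For Theorem \ref{thm:A}, this is immediate from \eqref{BQS}. For Theorem \ref{thm:B}, it follows from one shortcut in $\widehat Y$ (Lemma \ref{lemma:quasigeodesic}). A single covering estimate (Lemma \ref{lemma:cover}) then bounds both the multiplicity of the trace and the size of images of continua.

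The ingredients have known sources. Extending a map by the sizes of images of balls is the method of \cite{BS,BuS,LP}, and iterating $\eta$ at a fixed ratio goes back to Tukia and V\"ais\"al\"a \cite{TV}. Lemma \ref{lemma:quasigeodesic} compares linear and logarithmic growth, as does the usual proof of the stability of geodesics \cite[Chapter III.H]{BH}. Lemma \ref{lemma:cover} merges the counting arguments of \cite[Lemmas 13.4 and 13.7]{LP} into a statement modelled on the regular maps of David and Semmes \cite{DS}.

Vertical quasi-isometries are also closely related to the earlier radial functions of Dydak and Virk \cite{DV}. They show that radial functions induce H\"older boundary maps, give conditions for these to be finite-to-one, and extend H\"older boundary maps radially. The bare existence statement in Theorem \ref{thm:A} can thus also be approached through H\"older continuity, although the extension so obtained does not record the sizes of the images. None of the results mentioned in this subsection is used in our proofs.

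\subsection{Structure of the article}

Part \ref{part:prelim} contains the definition of the fillings and three lemmas on ascending functions. In Part \ref{part:ext}, we prove Theorem \ref{thm:A} and Corollary \ref{cor:power} in Section \ref{sec:A}, and Theorem \ref{thm:B} in Section \ref{sec:B}.

\section*{Notation}

Distances are written $d(x,x')$ in the compact spaces and $|v-w|$ in the fillings. Open and closed balls are $B(x,r)$ and $\bar B(x,r)$. All spaces have at least two points. A space is \emph{doubling} if each ball can be covered by a bounded number of balls of half the radius.

\part{Preliminaries}\label{part:prelim}

\section{Hyperbolic fillings}\label{sec:fillings}

We use the filling of Bourdon and Pajot \cite{BP} in the form given in \cite{LP}. Let $Z$ be a compact metric space and $s>1$. For each $n\in\Z$, choose a maximal $s^{-n}$-separated set in $Z$. The \emph{vertices of level $n$} are the balls of radius $2s^{-n}$ centered in this set. A vertex $v$ has a level $\ell(v)$, a center $c(v)$, and an underlying ball $B_v=B(c(v),2s^{-\ell(v)})$. Distinct vertices are adjacent if their balls meet and their levels differ by at most one.

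The \emph{$s$-filling} $\widehat Z$ is the part of this graph which starts from the last level at which $Z$ is the only ball. It carries the graph metric. We multiply the metric of $Z$ by a power of $s$ so that this starting level is $0$; this affects none of our hypotheses or conclusions. We then have the following properties.
\begin{enumerate}
\item[(F1)] The root $\ast$ is the only vertex of level $0$, $B_\ast=Z$, and $1/s\le\diam Z\le4$.
\item[(F2)] For $z\in Z$ and $n\in\N_0$, there is a vertex $v$ of level $n$ with $B(z,s^{-n})\subset B_v$.
\item[(F3)] Centers of distinct vertices of level $n$ are at least $s^{-n}$ apart.
\end{enumerate}

\subsection{Vertical geodesics and traces}

A sequence $\gamma\colon\N_0\to\widehat Z$ is \emph{anchored at $z\in Z$} if $\ell(\gamma(n))=n$ and $z\in B_{\gamma(n)}$ for all $n$. Such a sequence is a vertical geodesic, since an edge changes the level by at most one. By (F2), every vertex $v$ lies on a geodesic anchored at any given point of $B_v$. In particular $|v-\ast|=\ell(v)$, and so $\ell(\gamma(n))=n$ for every vertical geodesic $\gamma$.

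Centers of adjacent vertices of level at least $n$ are less than $4s^{-n}$ apart. Hence a vertical geodesic $\gamma$ satisfies
\begin{equation}\label{eq:A}
d(c(\gamma(n)),c(\gamma(m)))\le As^{-n}\quad\text{for } m\ge n,\qquad\text{where } A=\frac{4s}{s-1}.
\end{equation}
The centers $c(\gamma(n))$ therefore converge to a point $z$, and we say that $\gamma$ \emph{tends to} $z$. As in \cite{LP}, this identifies the Gromov boundary of $\widehat Z$ with $Z$. Accordingly, $f\colon X\to Y$ is the \emph{trace} of a vertical quasi-isometry $\varphi\colon\widehat X\to\widehat Y$ if
\[
c(\varphi(\gamma(n)))\to f(x)\quad\text{for every vertical geodesic $\gamma$ tending to $x$.}
\]
Visual metrics on the boundary are comparable to powers of $d$ (see \cite{BP} and \cite[Section 7]{LP}), so using them instead gives the same classes of branched and power branched quasisymmetries.

\subsection{Distance estimates}

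The following lemma is all that we need on the graph metric.

\begin{lemma}\label{lemma:distance}
Let $v$ and $w$ be vertices of an $s$-filling.
\begin{enumerate}
\item[(a)] If $B_v\cap B_w\ne\emptyset$, then $|v-w|\le|\ell(v)-\ell(w)|+1$.
\item[(b)] If $n\le\min\{\ell(v),\ell(w)\}$ is an integer and $d(c(v),c(w))<s^{-n}$, then $|v-w|\le\ell(v)+\ell(w)-2n+2$.
\item[(c)] If $|v-w|\le L$, then $d(c(v),c(w))\le4Ls^{L-\ell(v)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a geodesic through $w$ anchored at a common point of the balls. Its vertex of level $\ell(v)$ is equal or adjacent to $v$. For (b), pass through the root if $n\le0$. Otherwise, by (F2), a ball of level $n$ contains both centers, and we apply (a) twice. For (c), note that a shortest path from $v$ to $w$ has at most $L$ edges and stays on levels at least $\ell(v)-L$.
\end{proof}

\section{Ascending functions}\label{sec:ascending}

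\begin{defn}
Let $L$ and $K$ be positive integers. A sequence $h\colon\N_0\to\R$ is \emph{$(L,K)$-ascending} if
\begin{enumerate}
\item[(A1)] $|h(n+1)-h(n)|\le L$ for all $n$, and
\item[(A2)] for each $m\ge K$, there is $j$ with $m-K\le j<m$ and $h(j)\le h(m)-1$.
\end{enumerate}
A function on a filling is \emph{$(L,K)$-ascending} if it is so along every vertical geodesic. Throughout, we write $D=LK+1$.
\end{defn}

\begin{lemma}\label{lemma:linear}
An $(L,K)$-ascending sequence $h$ satisfies, for $n\le m$,
\[
\frac{m-n}{K}-D\le h(m)-h(n)\le L(m-n).
\]
\end{lemma}

\begin{proof}
The upper bound follows from (A1), and so does the lower bound if $m-n<K$. If $m-n\ge K$, take $j$ as in (A2). Then $n\le j<m$ and, by induction on $m-n$,
\[
h(m)-h(n)\ge1+\frac{j-n}{K}-D\ge\frac{m-n}{K}-D.\qedhere
\]
\end{proof}

\subsection{Vertical quasigeodesics}

The next lemma takes the place of the stability of geodesics. Its point is that a path which stays on deep levels moves slowly in the underlying space, and hence admits a shortcut of logarithmic length.

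\begin{lemma}\label{lemma:quasigeodesic}
Let $\sigma$ be a vertical $(\alpha,\beta)$-quasigeodesic in a $t$-filling. Then $h=\ell\circ\sigma$ is $(L,K)$-ascending and
\begin{equation}\label{eq:tail}
d(c(\sigma(n)),c(\sigma(m)))\le C_0t^{-h(n)}\quad\text{for } m\ge n,
\end{equation}
where $L$, $K$, and $C_0$ depend only on $\alpha$, $\beta$, and $t$.
\end{lemma}

\begin{proof}
The steps of $\sigma$ have length at most $L=\lceil\alpha+\beta\rceil$. This gives (A1) and, by Lemma \ref{lemma:distance}(c),
\begin{equation}\label{eq:step}
d(c(\sigma(j)),c(\sigma(j+1)))\le\kappa t^{-h(j)},\qquad\text{where }\kappa=4Lt^L.
\end{equation}

Fix $m$. Let $i\ge0$ be the smallest index for which $h(j)\ge h(m)$ whenever $i\le j\le m$, and let $k=m-i$. Either $i=0$ and $h(i)=0$, or $h(i-1)<h(m)$. In both cases, $h(i)\le h(m)+L$. With $p=\lceil\log_t((k+1)\kappa)\rceil$, inequality \eqref{eq:step} gives
\[
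d(c(\sigma(i)),c(\sigma(m)))\le k\kappa t^{-h(m)}<t^{p-h(m)}.
\]
Thus, by Lemma \ref{lemma:distance}(b) with $n=h(m)-p$,
\[
\frac k\alpha-\beta\le|\sigma(i)-\sigma(m)|\le L+2p+2\le L+4+2\log_t((k+1)\kappa).
\]
It follows that $k<K$ for an integer $K=K(\alpha,\beta,t)$. If $m\ge K$, then $i\ge1$, and $j=i-1$ satisfies (A2) because $h$ is integer valued.

Finally, $h(j)\ge h(n)+(j-n)/K-D$ for $j\ge n$, by Lemma \ref{lemma:linear}. Summing \eqref{eq:step} over $j\ge n$, we obtain \eqref{eq:tail} with $C_0=\kappa t^D/(1-t^{-1/K})$.
\end{proof}

\subsection{A criterion for power distortion}

Let $v$ be a vertex of an $s$-filling of $X$. We say that a continuum $E$ is \emph{large in $v$} if $E\subset B_v$ and $\diam E\ge s^{-\ell(v)-1}$.

\begin{lemma}\label{lemma:power}
Let $h$ be an $(L,K)$-ascending function on an $s$-filling of $X$, and let $f\colon X\to Y$ be continuous. Suppose that there are $t>1$ and $\mu,C>0$ for which
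\[
\mu t^{-h(v)}\le\diam fE\le C\mu t^{-h(v)}
\]
whenever $E$ is large in $v$. Then $f$ is a power branched quasisymmetry, with constants depending only on $L$, $K$, $s$, $t$, and $C$.
\end{lemma}

\begin{proof}
Let $E$ and $E'$ be continua containing a point $x$, and let $\rho=\diam E'/\diam E$. By (F2), there is a vertical geodesic $\gamma$ with $B(x,s^{-j})\subset B_{\gamma(j)}$ for all $j$. Let $n$ be the largest index for which $E\subset B_{\gamma(n)}$. Since $x\in E\not\subset B(x,s^{-n-1})$, the continuum $E$ is large in $\gamma(n)$. In the same way, $E'$ is large in some $\gamma(n')$. Since $\diam E\le4s^{-n}$, we have $s^{n-n'}\le4s\rho$. By Lemma \ref{lemma:linear},
\[
h(\gamma(n))-h(\gamma(n'))\le D+\max\{L(n-n'),(n-n')/K\}.
\]
Writing $t=s^\theta$, we conclude that
\[
\frac{\diam fE'}{\diam fE}\le Ct^{h(\gamma(n))-h(\gamma(n'))}\le Ct^D\max\{(4s\rho)^{\theta L},(4s\rho)^{\theta/K}\}.
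\]
The claim follows with $q=\min\{1/2,\theta/K,1/(\theta L)\}$.
\end{proof}

\part{Extensions}\label{part:ext}

\section{From branched quasisymmetries to vertical quasi-isometries}\label{sec:A}

In this section, $X$ is compact with $\lambda$-bounded turning, $\widehat X$ is an $s$-filling of $X$, and $f\colon X\to Y$ is a branched $\eta$-quasisymmetry.

For a vertex $v$ of level $n$, let $E_v$ be the component of $\bar B(c(v),\lambda As^{-n})$ containing $c(v)$. By bounded turning,
\[
B_v\subset\bar B(c(v),As^{-n})\subset E_v.
\]
In particular, $E_\ast=X$. By \eqref{eq:A}, the sets $E_v$ and $E_w$ meet whenever $v$ and $w$ lie on a common vertical geodesic. Since $X$ is connected and $\diam X\ge1/s$, the function $d(c(v),\cdot)$ takes every value in $[0,1/(2s)]$. Hence $E_v$ is a continuum and
\begin{equation}\label{eq:Ev}
\tfrac12s^{-n-1}\le\diam E_v\le2\lambda As^{-n}.
\end{equation}
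We set $\Lambda=4s\lambda A$.

\begin{lemma}\label{lemma:height}
Suppose that $f$ is not constant, and let $t>1$. Then the function
\[
h(v)=\log_t\frac{\diam fX}{\diam fE_v}
\]
is finite and $(L,K)$-ascending, where $L$ and $K$ depend only on $\eta$, $\lambda$, $s$, and $t$.
\end{lemma}

\begin{proof}
For $v$ and $w$ on a common vertical geodesic, \eqref{BQS} and \eqref{eq:Ev} give
\[
\diam fE_w\le\eta\bigl(\Lambda s^{\ell(v)-\ell(w)}\bigr)\diam fE_v.
\]
The choice $w=\ast$ shows that $\diam fE_v>0$. Condition (A1) holds if $\eta(\Lambda s)\le t^L$, and (A2) holds, with $j=m-K$, if $\eta(\Lambda s^{-K})\le1/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $f$ is constant, take a geodesic $\sigma$ anchored at its value and set $\varphi(v)=\sigma(\ell(v))$. Otherwise, let $h$ be as in Lemma \ref{lemma:height}. Then $h\ge0$, $h(\ast)=0$, and $\diam fB_v\le4t^{-h(v)}$ by (F1). By (F1) and (F2), we may choose a vertex $\varphi(v)\in\widehat Y$ of level $\max\{0,\lfloor h(v)-\log_t5\rfloor\}$ whose ball contains $fB_v$. Thus, with $b=1+\log_t5$,
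\begin{equation}\label{eq:phi}
\varphi(\ast)=\ast,\qquad fB_v\subset B_{\varphi(v)},\qquad|\ell(\varphi(v))-h(v)|\le b.
\end{equation}

Let $\gamma$ be a vertical geodesic tending to $x$, and let $\sigma=\varphi\circ\gamma$. Consecutive balls of $\gamma$ meet, and hence so do consecutive balls of $\sigma$. By Lemma \ref{lemma:distance}(a) and (A1), the steps of $\sigma$ have length at most $L+2b+1$. Together with Lemma \ref{lemma:linear}, this gives, for $n\le m$,
\[
\frac{m-n}{K}-D-2b\le\ell(\sigma(m))-\ell(\sigma(n))\le|\sigma(m)-\sigma(n)|\le(L+2b+1)(m-n).
\]
So $\varphi$ is a vertical quasi-isometry. The balls $B_{\sigma(n)}$ have radii tending to zero and contain the points $f(c(\gamma(n)))$, which converge to $f(x)$. Therefore $f$ is the trace of $\varphi$.
\end{proof}

\begin{remark}\label{rmk:natural}
For non-constant $f$, the extension in \cite[Definition 12.1]{LP} sends $v$ to a vertex of maximal level $m$ whose ball contains $fB_v$; we keep $\varphi(\ast)=\ast$. This map is also a vertical quasi-isometry with trace $f$. Indeed, $t^{-m-1}\le\diam fB_v\le4t^{-m}$ by (F2). Joining $c(v)$ to a point at distance $s^{-\ell(v)-1}/(2\lambda)$, we find a continuum $E\subset B_v$ with $\diam E_v\le\lambda\Lambda\diam E$. Hence
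\[
\diam fB_v\le\diam fE_v\le\eta(\lambda\Lambda)\diam fB_v.
\]
Thus \eqref{eq:phi} holds with $b$ depending on $\eta$, $\lambda$, $s$, $t$, and $\diam fX$, and the rest of the proof uses only \eqref{eq:phi}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:power}]
We may assume that $f$ is not constant. Take $s=t=2$ and $h$ as in Lemma \ref{lemma:height}. If $E$ is large in $v$, then $E\subset E_v$ and $\diam E_v\le\Lambda\diam E$. So $\diam fE\le\diam fE_v\le\eta(\Lambda)\diam fE$, and Lemma \ref{lemma:power} applies.
\end{proof}

\section{From vertical quasi-isometries to branched quasisymmetries}\label{sec:B}

In this section, $\varphi\colon\widehat X\to\widehat Y$ is as in Theorem \ref{thm:B}, and
\[
h(v)=\ell(\varphi(v)).
\]
By Lemma \ref{lemma:quasigeodesic}, the function $h$ is $(L,K)$-ascending. Since $h(\ast)=0$, Lemma \ref{lemma:linear} gives $h(v)\ge\ell(v)/K-D$.

\subsection{The trace}

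\begin{lemma}\label{lemma:trace}
The map $\varphi$ has a continuous trace $f$, and
\begin{equation}\label{eq:trace}
d(f(x),c(\varphi(v)))\le C_0t^{-h(v)}\quad\text{whenever } x\in B_v.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be anchored at $x$. By \eqref{eq:tail}, the points $c(\varphi(\gamma(n)))$ converge, and we call the limit $f(x)$. It does not depend on $\gamma$, because alternating between the vertices of two geodesics anchored at $x$ produces a third one. As $\gamma$ may be chosen through any $v$ with $x\in B_v$, inequality \eqref{eq:trace} follows from \eqref{eq:tail}.

The balls $B_v$ are open, and $\diam fB_v\le2C_0t^{-h(v)}\to0$ as $\ell(v)\to\infty$. Hence $f$ is continuous. Finally, let $\gamma$ be any vertical geodesic tending to $x$. By \eqref{eq:trace}, the sequence $c(\varphi(\gamma(n)))$ has the same limit as $f(c(\gamma(n)))$, which is $f(x)$.
\end{proof}

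\subsection{Preimages of balls}

Finite multiplicity and doubling enter only through the following lemma.

\begin{lemma}\label{lemma:cover}
There is a constant $M$, depending only on $\alpha$, $\beta$, $t$, $N(\varphi)$, and the doubling constant of $Y$, with the following property. For $v\in\widehat X$, $y\in Y$, and $k\in\N_0$, the set
\[
S=\{x\in B_v\colon d(f(x),y)\le t^{-h(v)-Lk}\}
\]
is covered by at most $M$ sets of diameter at most $4s^{-\ell(v)-k-1}$.
\end{lemma}

\begin{proof}
Let $m=h(v)+Lk$. For $x\in S$, take a geodesic through $v$ anchored at $x$, and let $u$ be its first vertex after $v$ with $h(u)>m$. By (A1), we have $\ell(u)\ge\ell(v)+k+1$ and $h(u)\le m+L$. The balls $B_u$ obtained in this way cover $S$ and have the required diameter, so it remains to count them.

Since $x\in B_u$, inequality \eqref{eq:trace} gives $d(c(\varphi(u)),y)\le(C_0+1)t^{-m}$. Moreover, $\varphi(u)$ lies on one of the levels $m+1,\ldots,m+L$, and on each of these the centers are $t^{-m-L}$-separated by (F3). As $Y$ is doubling, there are at most $M_0$ possibilities for $\varphi(u)$, where $M_0$ depends only on $C_0$, $L$, $t$, and the doubling constant. We take $M=M_0N(\varphi)$.
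\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lemma:cover} with $v=\ast$ and $k\to\infty$, each fiber $f^{-1}(y)$ is covered by at most $M$ sets of arbitrarily small diameter. Thus $N(f)\le M$.

Let now $k\in\N_0$ be the smallest integer with $s^k>4M$. By Lemma \ref{lemma:power}, it suffices to show that
\[
t^{-Lk}t^{-h(v)}\le\diam fE\le2C_0t^{-h(v)}
\]
whenever $E$ is large in $v$. The upper bound follows from \eqref{eq:trace}. Suppose that the lower bound fails. Then Lemma \ref{lemma:cover}, with any $y\in fE$, covers $E$ by at most $M$ sets of diameter at most $\delta=4s^{-\ell(v)-k-1}$. For each $x\in E$, the image of $E$ under $d(x,\cdot)$ is an interval containing $0$, and it is covered by at most $M$ sets of diameter at most $\delta$. Hence
\[
\diam E\le M\delta<s^{-\ell(v)-1}.
\]
This contradicts the assumption that $E$ is large in $v$.
\end{proof}

\end{document}
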